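\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\E{\mathbb{E}}
\def\LP{\mathcal{LP}}
\def\ee{\varepsilon}
\def\Cox{\hfill\Box}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\sc Proof:} }
\newcommand{\pfof}[1]{\medskip\noindent{\sc Proof of Theorem}~\ref{#1}: }

\begin{document}
\begin{center}
{\large\bf When repeated differentiation produces perfect spacing}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
Take any stationary point process of finite density on the line, and form the
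entire function that vanishes at its points. We prove that, almost surely, the
zeros of its $k^{th}$ derivative are asymptotically an arithmetic progression.
For a Poisson process the error in the gaps is Gaussian, of exact order
$k^{-1/2}$. Both facts come from an estimate that is uniform over the
Laguerre--P\'olya class. With its converse, this estimate determines when high
derivatives approach a cosine. In particular, the cosine theorem stated by Farmer
and Rhoades holds when the zero counting functions are
$\kappa r+o(r/\sqrt{\log r})$, and can fail when they are
$\kappa r+O(r/\sqrt{\log r})$.

\section{Introduction}

It has long been observed that the critical points of a function with real zeros
are more regularly placed than the zeros themselves. A theorem of M.~Riesz on the
smallest gap is an early example; see~\cite[Section~2]{FR}. Farmer and
Rhoades~\cite{FR}, and Berry~\cite{Berry}, proposed that after many
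differentiations the function should look locally like a cosine. This prediction
is now called \emph{cosine universality}. Theorem~2.4.1 of~\cite{FR} asserts it
for every real entire function of order one with real zeros that have the same
positive density on the two half-lines. Pemantle and Subramanian~\cite{PS}
reported a gap in the proof. They then treated the function whose zeros form a
Poisson process, and proved that the zeros of its derivatives converge in
distribution to a uniformly shifted copy of $\Z$.

Several other cases are known. Shen~\cite{Shen} obtained equal spacing by steepest
descent for a class of functions of exponential type. Ki~\cite{Ki} treated the
Riemann $\Xi$-function, and Gunns and Hughes~\cite{GH} the extended Selberg class.
The most general theorem we know of in terms of the zeros is due to Campbell,
O'Rourke and Renfrew~\cite[Theorem~2.2]{COR}. It covers \emph{even} functions whose
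counting function is regularly varying with index in $(0,2)$. For sequences of
polynomials, local limits have been found by saddle point methods by Gorin and
Kleptsyn~\cite{GK} and by Campbell and Jalowy~\cite[Theorem~2.7]{CJ}.

Our main result extends the theorem of~\cite{PS} to every stationary point process
of finite density, with an almost sure conclusion. No mixing or higher moment is
assumed, and finite density is necessary for a translation invariant construction.
In the Poisson case we also find the exact rate.

The argument behind this is deterministic. To a function $f$ in the
Laguerre--P\'olya class and an integer $k$ we attach one number $W$. We show that
$f^{(k)}$ is locally a cosine up to an error $O(1/W)$, with an absolute constant.
Conversely, a cosine can appear in only two ways: either $W\to\infty$, or $f$ was
already close to a cosine somewhere else and differentiation has carried that
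piece along. From this we remove the evenness assumption from the theorem
of~\cite{COR}, give a necessary and sufficient condition in the even case, and
decide the assertion of~\cite{FR}. That assertion is false as stated, and we find
the sharp error term that repairs it. Functions with nonreal zeros are not
considered.

The plan of applying Cauchy's formula at a conjugate pair of saddle points follows
\cite{PS} and, before that, \cite{Hayman,Shen}. The saddle point equation is the
subordination equation for free convolution powers~\cite{BB}, whose connection
with differentiation is due to Steinerberger~\cite{Stein} and to Hoskins and
Kabluchko~\cite{HK}. The converse uses a discrete form of the method of
characteristics from random matrix theory (see, e.g.,~\cite{vSW}).

Section~\ref{sec:statements} constructs the random function, states all results,
and reduces the main one to a deterministic statement. Section~\ref{sec:saddle}
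studies the saddle point, and Section~\ref{sec:cauchy} evaluates the Cauchy
integral. The converse is in Section~\ref{sec:converse}, and the applications are
in Section~\ref{sec:apps}.

\section{Statements and preliminary results}\label{sec:statements}

\subsection{Formalities}

The Laguerre--P\'olya class $\LP$ consists of the functions
\begin{equation}\label{eq:LP}
f(z)=a_0z^me^{\beta z-\gamma z^2}\prod_{x\neq0}\Big(1-\frac zx\Big)e^{z/x},
\end{equation}
where $a_0\ne0$, $\beta$ and the zeros $x$ are real, $\gamma\ge0$, and
$\sum x^{-2}<\infty$. These are exactly the nonzero locally uniform limits of real
polynomials with only real zeros~\cite[Chapter~VIII]{Levin}. Hence every derivative
of such a function is in $\LP$ or vanishes identically. Every real entire function
of order less than two with only real zeros is in $\LP$, with $\gamma=0$.

Let $N$ be the counting measure of the zeros, with multiplicity, and put
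$$n_+(r)=N(0,r],\quad n_-(r)=N[-r,0),\quad S(r)=\sum_{0<|x|\le r}\frac1x,\quad
a(r)=\beta+S(r).$$
For every $r>0$ the logarithmic derivative $h=f'/f$ satisfies
\begin{equation}\label{eq:h}
h(\zeta)=a(r)-2\gamma\zeta+\int\Big(\frac1{\zeta-t}+\frac{{\bf 1}_{|t|>r}}t\Big)\,dN(t).
\end{equation}
On the upper half plane $\HH$ we have $\Im h<0$, unless $f=a_0e^{\beta z}$. In
Sections~\ref{sec:saddle}--\ref{sec:converse}, the letters $c,C$ and all implied
constants are absolute unless we say otherwise.

\begin{defn}
Real entire functions $g_n$ have a \emph{cosine limit} at the points $x_n\in\R$,
with \emph{spacings} $\ell_n>0$ and \emph{drifts} $b_n\in\R$, if there are real
$A_n\neq0$ and $\theta_n$ such that
$$\frac{g_n(x_n+\ell_nz)}{A_ne^{b_n\ell_nz}}-\cos(\pi z-\theta_n)\to0$$
uniformly on compact subsets of $\C$. We call $f$ \emph{cosine universal} if its
derivatives $f^{(k)}$ have a cosine limit at $0$ for some spacings and drifts.
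\end{defn}

Absorbing $\theta_n$ into a shift of size $O(\ell_n)$ gives the formulation
in~\cite{FR}. By Hurwitz's theorem, a cosine limit implies that the zeros near
$x_n$ are simple and, in units of $\ell_n$, lie within $o(1)$ of a translate
of~$\Z$.

\subsection{Construction of $f$}

Let $N$ be a stationary point process on $\R$; multiple points are allowed. By the
ergodic theorem, $n_+(r)/r$ and $n_-(r)/r$ have a common almost sure limit
$\kappa\in[0,\infty]$, the \emph{density}. It is the conditional expectation of
$N[0,1)$ given the invariant $\sigma$-field, so it vanishes only when $N$ is empty.

\begin{pr}\label{pr:f}
If $\kappa<\infty$ almost surely, then almost surely $S(r)$ converges and
\begin{equation}\label{eq:f}
f(z):=\lim_{r\to\infty}\prod_{|x|\le r}\Big(1-\frac zx\Big)
\end{equation}
defines a function in $\LP$ with $\gamma=0$ and $a(r)\to0$. Translating $N$
translates $f$, up to a constant factor.
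\end{pr}

\pf Conditioning on the invariant event $\{\kappa\le M\}$, we may assume that the
stationary sequence $N_j=N[j,j+1)$ is integrable. We use Cotlar's theorem on the
ergodic Hilbert transform~\cite{Cotlar,Petersen}: for any integrable stationary
sequence, $\sum_{0<|j|\le n}N_j/j$ converges almost surely.

Since $n_\pm(r)=\kappa r+o(r)$, we have $\sum x^{-2}<\infty$ and $N_j/j\to0$. As
$1/x-1/\lfloor x\rfloor=O(x^{-2})$, it follows that $S(r)$ has a finite limit
$S(\infty)$. So~\eqref{eq:f} converges to~\eqref{eq:LP} with $\beta=-S(\infty)$,
and $h(z)=\lim_r\sum_{|x|\le r}(z-x)^{-1}$. Shifting the window $[-r,r]$ by a fixed
amount changes this sum by $o(1)$, again because $N_j/j\to0$. Thus $h$ is translated
along with~$N$. $\Cox$

\medskip
Finite density cannot be dispensed with, as the following argument in the spirit
of~\cite{AW} shows. Let $f$ be any random element of $\LP$ for which $h$ is
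stationary. Then $\Phi=1/(h-i)$ is bounded on $\HH$, with $\Im\Phi>0$. The value
$\Phi(i+iy)$ is a Poisson average of $\Phi(t+i)$, so by the ergodic theorem it has
a limit with positive imaginary part as $y\to\infty$. Hence $h(iy)$ stays bounded,
and $n_\pm(y)\le2y|\Im h(iy)|=O(y)$.

\subsection{Main results}

\begin{thm}[Main result]\label{th:main}
Let $N$ be a stationary point process with $0<\kappa<\infty$ almost surely, and let
$f$ be given by~\eqref{eq:f}. Almost surely there are real $A_k,\theta_k$ such that
$$f^{(k)}(z)/A_k-\cos(\pi\kappa z-\theta_k)\to0$$
uniformly on compact subsets of $\C$. The zero set of $f^{(k)}$ converges in
distribution to $\kappa^{-1}(\Z+U)$, where $U$ is uniform on $[0,1]$ and independent
of $\kappa$.
\end{thm}

\begin{thm}[exact rate for Poisson zeros]\label{th:poisson}
Let $N$ be a Poisson process of unit intensity. Let $L_k(x)$ be the length of the
gap between zeros of $f^{(k)}$ that contains $x$. The finite dimensional
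distributions of $\sqrt k\,(L_k(kt/\pi)-1)$, $t\in\R$, converge to those of the
centered Gaussian process with covariance $2/(4+(t-t')^2)$. In particular,
$\sqrt k\,(L_k(0)-1)$ is asymptotically normal with variance $1/2$.
\end{thm}

\subsection{Reduction to saddle point analysis}

\begin{defn}
Let $k\ge1$, and let $f\in\LP$ be neither of the form $a_0e^{\beta z}$ nor a
polynomial of degree at most $k$. Put
$$X(\zeta)=\zeta-\frac k{h(\zeta)}.$$
For $z\in\HH\cup\R$, a \emph{saddle} for $(f,k,z)$ is a point $\omega\in\HH$ with
$X(\omega)=z$. If $z=x$ is real and there is a saddle, define $b$, $\rho>0$ and
$W=W(f,k,x)$ by
$$h(\omega)=b-i\pi\rho,\qquad
W=\pi\rho\,\Im\omega\,|X'(\omega)|
 =(\Im\omega)^2\Big|h'(\omega)+\frac k{(\omega-x)^2}\Big|.$$
If there is no saddle, or if $f$ is one of the excluded functions, put $W=0$.
\end{defn}

Lemma~\ref{lem:factor} shows that there is at most one saddle, and that
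$\Re X'(\omega)>0$.

\begin{thm}[uniform estimate]\label{th:uniform}
There is an absolute constant $C$ with the following property. Suppose that
$W=W(f,k,x)\ge C$, and define $A>0$ and $\theta$ by
$Ae^{i\theta}=2\,k!\,f(\omega)(\omega-x)^{-k}(2\pi kX'(\omega))^{-1/2}$. Then for all
complex $z$ with $\pi\rho|z|\le\sqrt W$,
$$\Big|\frac{f^{(k)}(x+z)}{Ae^{bz}}-\cos(\pi\rho z-\theta)\Big|
\le C\,\frac{1+\rho^2|z|^2}W\,e^{\pi\rho|\Im z|}.$$
In particular, a gap between zeros of $f^{(k)}$ that contains $x$ has length
$\rho^{-1}(1+O(1/W))$.
\end{thm}

\begin{thm}[criterion for a cosine limit]\label{th:criterion}
Let $f_n\in\LP$ and $k_n\to\infty$, and write $W_n=W(f_n,k_n,0)$.
\begin{enumerate}[(i)]
\item If $W_n\to\infty$, then $f_n^{(k_n)}$ has a cosine limit at $0$ with spacings
$\ell_n=1/\rho_n$ and drifts $b_n=\Re h_n(\omega_n)$, and $b_n\ell_n=o(\sqrt{k_n})$.
\item If $f_n^{(k_n)}$ has a cosine limit at $0$ with any spacings and drifts such
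that $b_n\ell_n=o(\sqrt{k_n})$, then $W_n\to\infty$.
\item Suppose that $\liminf|b_n\ell_n|/\sqrt{k_n}>0$. Then $f_n^{(k_n)}$ has a cosine
limit at $0$ with these spacings and drifts if and only if $f_n$ itself has one at
the points $k_n/b_n$, with the same spacings and drifts.
\end{enumerate}
\end{thm}

Every choice of spacings and drifts has a subsequence that falls under $(ii)$ or
$(iii)$, so all cosine limits are accounted for. The functions
$f_n=e^{b_nz}\cos\pi z$ show that case $(iii)$ occurs. Here are three consequences
for a single function.

\begin{thm}[zeros of linear density]\label{th:linear}
Let $\kappa>0$.
\begin{enumerate}[(i)]
\item Let $f\in\LP$ have $\gamma=0$ and
\begin{equation}\label{eq:linear}
n_\pm(r)=\kappa r+o\Big(\frac r{1+|S(r)|}\Big).
\end{equation}
Then $f^{(k)}$ has a cosine limit at $0$ with spacing $1/\kappa$ and drifts $a(r_k)$,
for some $r_k\to\infty$. Condition~\eqref{eq:linear} holds whenever
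$n_\pm(r)=\kappa r+o(r/\sqrt{\log r})$.
\item There is an $f\in\LP$ of order one that is not cosine universal, although
$n_\pm(r)=\kappa r+O(r/\sqrt{\log r})$ and $n_\pm(r)=\kappa r+O(r/(1+|S(r)|))$.
\end{enumerate}
\end{thm}

Part $(ii)$ disproves~\cite[Theorem~2.4.1]{FR}, even when the spacing is allowed to
depend on $k$. When $S$ is bounded, $f$ has exponential type, and that case of part
$(i)$ is close in spirit to~\cite{Shen}.

\begin{thm}[regularly varying zeros]\label{th:regular}
Let $f\in\LP$ have $\gamma=0$ and $n_\pm(r)\sim p_\pm R(r)$, where $p_\pm>0$ and $R$
is regularly varying with index $\alpha\in(0,2)$. Suppose that $a(r)=O(R(r)/r)$; this
is automatic if $f$ is even, or if $\alpha\ne1$ and $f$ has order $\alpha$. Then
$\liminf W(f,k,0)/k>0$, and $f$ is cosine universal.
\end{thm}

This gives cosine universality for the functions of~\cite[Theorem~2.2]{COR} and for
their non-even analogues. For $\alpha=1$ it proves a precise form
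of~\cite[Conjecture~2.4.4]{FR}. The next theorem answers the question, raised
in~\cite{COR}, of how far regular variation can be weakened.

\begin{thm}[even functions]\label{th:even}
An even transcendental $f\in\LP$ is cosine universal if and only if $\gamma>0$ or
$\sum_xr^2x^2/(r^2+x^2)^2\to\infty$ as $r\to\infty$.
\end{thm}

For example, $n_+(2r)-n_+(r)\to\infty$ is sufficient.

\medskip\noindent{\sc Proof of Theorem~\ref{th:main} from Theorem}~\ref{th:linear}:

\underline{Step 1: Almost sure convergence.} By Proposition~\ref{pr:f}, $S$ is bounded
and $a(r)\to0$. So~\eqref{eq:linear} holds and the drifts tend to zero, which is the
first assertion.

\underline{Step 2: The law of the shift.} By Step~1 there are $U_k\in\R/\Z$ such that
the counting measures of the zeros of $f^{(k)}$ and of $\kappa^{-1}(\Z+U_k)$ differ
by a measure tending vaguely to zero, almost surely. The pairs $(\kappa,U_k)$ are
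tight. Let $(\kappa,U)$ be a subsequential limit in distribution. By
Proposition~\ref{pr:f}, the joint law of $\kappa$ and the zero set of $f^{(k)}$ is
translation invariant. Hence $(\kappa,U+\kappa t)$ has the law of $(\kappa,U)$ for
every real $t$, and so $U$ is uniform given $\kappa$. $\Cox$

\section{The saddle point}\label{sec:saddle}

\subsection{Overview}

The saddles for $(f,k,x)$ are the critical points in $\HH$ of
$f(\zeta)(\zeta-x)^{-k}$. To evaluate Cauchy's integral we need control of this
function both near the saddle and along the rest of a contour. In~\cite{PS} both
come from probabilistic estimates on $h$. Here both come from the reality of the
zeros alone, through Lemmas~\ref{lem:factor} and~\ref{lem:concave}. We will use the
following standard facts throughout.

\begin{lem}\label{lem:pick}
Let $g$ be analytic on $\HH$ with $\Im g\le0$. Let $\omega\in\HH$ and $y=\Im\omega$.
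\begin{enumerate}[(i)]
\item $|g'(\omega)|\le|\Im g(\omega)|/y$.
\item For $|\zeta-\omega|\le y/2$, the quantities $|g(\zeta)|$ and $|\Im g(\zeta)|$ are
within a factor $2$ of their values at $\omega$.
\item For $|\zeta-\omega|\le y/4$ we have $|g''(\zeta)|\le16|\Im g(\omega)|/y^2$.
\end{enumerate}
\end{lem}

\pf Part $(i)$ is the Schwarz--Pick lemma. Integrating it along a segment gives
$(ii)$, and Cauchy's estimate for $g'$ then gives $(iii)$. $\Cox$

\medskip
By $(ii)$, a family of such functions that is bounded at one point is normal.

\subsection{Behavior near the saddle}

\begin{lem}\label{lem:factor}
Let $\omega\in\HH$ satisfy $\Im X(\omega)\ge0$, and put $y=\Im\omega$. Then
\begin{equation}\label{eq:factor}
X(\zeta)-X(\omega)=(\zeta-\omega)(\zeta-\overline\omega)G(\zeta),
\qquad \Im G<0\text{ on }\HH.
\end{equation}
Consequently saddles are unique, $\Re X'(\omega)>0$, and
\begin{equation}\label{eq:compare}
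\frac38\le\frac{|X(\zeta)-X(\omega)|}{|\zeta-\omega|\,|X'(\omega)|}\le\frac52
\qquad\text{for }0<|\zeta-\omega|\le y/2.
\end{equation}
Also $|X'(\omega)|\le2$.
\end{lem}

\pf The function $k/h$ maps $\HH$ into itself, so it has a Nevanlinna representation
$$\frac k{h(\zeta)}=p+q\zeta+\int\Big(\frac1{t-\zeta}-\frac t{1+t^2}\Big)\,d\mu(t)$$
with $p$ real, $q\ge0$ and $\mu\ge0$. Writing $\eta=\Im X(\omega)$, we get
$$\frac{X(\zeta)-X(\omega)}{\zeta-\omega}=1-q-\int\frac{d\mu(t)}{(t-\zeta)(t-\omega)},
\qquad\frac\eta y=1-q-\int\frac{d\mu(t)}{|t-\omega|^2}.$$
Subtracting these gives the identity in~\eqref{eq:factor}, with
\begin{equation}\label{eq:G}
G(\zeta)=\frac\eta{y(\zeta-\overline\omega)}
+\int\frac{d\mu(t)}{|t-\omega|^2(\zeta-t)}.
\end{equation}
Thus $\Im G<0$ unless $\eta=0$ and $\mu=0$. In that case $X$ is constant and $f$ is a
polynomial of degree $k$, which we have excluded.

Now $X'(\omega)=2iyG(\omega)$ has positive real part, and~\eqref{eq:compare} follows
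from Lemma~\ref{lem:pick}$(ii)$ applied to $G$. Finally, Lemma~\ref{lem:pick}$(i)$
applied to $-k/h$ gives $|X'(\omega)-1|\le(y-\eta)/y\le1$. $\Cox$

\subsection{Locating the saddle}

\begin{lem}\label{lem:flat}
Let $\Im\lambda<0$, $\zeta_0=k/\lambda$ and $Y=\Im\zeta_0$. Suppose that
$|h-\lambda|\le\ee|\Im\lambda|$ on the disk $|\zeta-\zeta_0|\le Y/2$, where
$\ee\le c$. Then $(f,k,0)$ has a saddle $\omega$ in this disk, and
$$h(\omega)=h(\zeta_0)+O(\ee^2|\Im\lambda|),\qquad
W=(1+O(\ee))\,k\,\frac{|\Im\lambda|^2}{|\lambda|^2}.$$
\end{lem}

\pf Since $Y=k|\Im\lambda|/|\lambda|^2$, we have $X(\zeta)=\zeta-\zeta_0+O(\ee Y)$ on
the disk. Rouch\'e's theorem gives a zero $\omega=\zeta_0+O(\ee Y)$. On the disk of
half the radius, Cauchy's estimate gives $X'=1+O(\ee)$ and
$h'=O(\ee|\Im\lambda|/Y)$. Both conclusions follow. $\Cox$

\section{The Cauchy integral}\label{sec:cauchy}

We now prove Theorem~\ref{th:uniform}. Translate so that $x=0$, and write
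$$\omega=re^{i\varphi_0},\quad s=\sin\varphi_0,\quad\lambda=h(\omega)=k/\omega,\quad
\Lambda=kX'(\omega),\quad Z=\pi\rho|z|,\quad\ee=\frac{1+Z^2}W.$$
Then $\pi\rho=ks/r$ and $W=s^2|\Lambda|\le2ks^2$. We assume that $W$ is large and
$Z\le\sqrt W$. It follows that
\begin{equation}\label{eq:sizes}
|\lambda z|=\frac Zs,\qquad\frac{|z|}r\le\frac{2Z}W,\qquad
\frac{k|z|^2}{r^2}\le\frac{2Z^2}W,\qquad\ee\le2.
\end{equation}

\subsection{Choice of contour}

Use the variable $w$ defined by $\zeta=\omega e^w$, and put
$\psi(w)=\log(f(\zeta)/f(\omega))-kw$, with $\psi(0)=0$. Then
$\psi'(w)=h(\zeta)X(\zeta)$, so $\psi'(0)=0$ and $\psi''(0)=\Lambda$. If $|w|\le s/4$
then $|\zeta-\omega|\le\frac12\Im\omega$. Hence Lemma~\ref{lem:pick}
and~\eqref{eq:compare} give $|\psi'(w)|\le5W/(2s)$ there.

The direction of steepest descent is $\tau=ie^{-i(\arg\Lambda)/2}$. Because
$\Re\Lambda>0$, we have $\Im\tau\ge1/\sqrt2$. The function $\Psi(t)=\psi(s\tau t)$
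satisfies $\Psi''(0)=-W$, and $|\Psi'|\le5W/2$ for complex $|t|\le1/4$. By Cauchy's
estimates,
\begin{equation}\label{eq:taylor}
\Psi(t)=-Wt^2/2+qWt^3+O(Wt^4)\qquad(|t|\le1/8),
\end{equation}
with $q=O(1)$. For the same reason there is an absolute $\delta\in(0,1/8]$ such that
\begin{equation}\label{eq:delta}
|\Psi(t)+Wt^2/2|\le Wt^2/8,\qquad|\Psi'(t)+Wt|\le W|t|/4\qquad(-\delta\le t\le\delta).
\end{equation}

Let $\Gamma_1$ be the arc $w=s\tau t$, $-\delta\le t\le\delta$. Let $\Gamma_2$ run
counterclockwise from the end of $\Gamma_1$ to the negative axis, along a circle
centered at $0$. Let $\Gamma_3$ run in the same way from the positive axis to the
start of $\Gamma_1$. The two circles may have different radii. Together with their
reflections in $\R$, the three arcs form a closed curve around $0$ on which
$|\Re w|\le\delta$. By~\eqref{eq:sizes} this curve also surrounds $z$. Therefore
\begin{equation}\label{eq:cauchy}
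f^{(k)}(z)=I(z)+\overline{I(\overline z)},\qquad
I(z)=\frac{k!}{2\pi i}\int_{\Gamma_3\cup\Gamma_1\cup\Gamma_2}
\frac{f(\zeta)\,d\zeta}{(\zeta-z)^{k+1}}.
\end{equation}
By~\eqref{eq:sizes}, $(1-z/\zeta)^{-k-1}=\exp(\lambda ze^{-w}+O(\ee))$. So
\begin{equation}\label{eq:I}
I(z)=\frac{k!\,f(\omega)\,e^{\lambda z}}{2\pi i\,\omega^k}\,(J_1+J_2+J_3),\qquad
J_j=\int_{\Gamma_j}e^{\psi(w)+\lambda z(e^{-w}-1)+O(\ee)}\,dw.
\end{equation}
On all three arcs, $|\lambda z(e^{-w}-1)|\le2Z|w|/s$.

\subsection{Dominant arc}

\begin{lem}\label{lem:dominant}
$J_1=s\tau\sqrt{2\pi/W}\,(1+O(\ee))$.
\end{lem}

\pf By~\eqref{eq:taylor}, the exponent in $J_1$ is $-Wt^2/2+P+Q$, where
$$P=qWt^3-\lambda zs\tau t,\qquad Q=O(Wt^4+Zt^2+\ee).$$
By~\eqref{eq:delta} and $Z\le\sqrt W$,
$$|P+Q|\le Wt^2/8+2Z|t|+O(1)\le Wt^2/4+O(1).$$
Hence $e^{P+Q}=1+P+O\big((|Q|+|P|^2+|Q|^2)e^{Wt^2/4}\big)$.

Multiply by $e^{-Wt^2/2}$ and integrate over $[-\delta,\delta]$. The first term gives
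$\sqrt{2\pi/W}\,(1+O(e^{-cW}))$. The second gives zero, since $P$ is odd. The third
gives $O(\ee W^{-1/2})$, since $|P|\le CW|t|^3+Z|t|$ and
$\int|t|^je^{-Wt^2/4}\,dt=O(W^{-(j+1)/2})$ for $j\le8$. $\Cox$

\subsection{Negligible arcs and remainder of the proof}

\begin{lem}\label{lem:concave}
For $f\in\LP$ and $R>0$, the function $\log|f(Re^{i\varphi})|$, $0<\varphi<\pi$, is
concave in $u=\cos\varphi$.
\end{lem}

\pf By~\eqref{eq:LP} it equals a constant plus
$$\beta Ru-2\gamma R^2u^2+\sum_{x\ne0}\Big[\frac12\log\Big(1-\frac{2Ru}x
+\frac{R^2}{x^2}\Big)+\frac{Ru}x\Big],$$
and each term is concave. $\Cox$

\begin{lem}\label{lem:negligible}
$|J_2|+|J_3|\le Cse^{-cW}$.
\end{lem}

\pf Parametrize $\Gamma_2$ by $\varphi=\arg\zeta\in[\varphi_1,\pi]$, and let
$F(\varphi)=\Re\psi$. By~\eqref{eq:delta}, $F(\varphi_1)\le-3W\delta^2/8$ and
$$F'(\varphi_1)=-\Im\frac{\Psi'(\delta)}{s\tau}
\le-\frac{W\delta}s\Big(\Im\tau-\frac14\Big)\le-\frac{2W\delta}{5s}.$$
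By Lemma~\ref{lem:concave}, $F$ is a concave function of $\cos\varphi$, so it lies
below its tangent:
$$F(\varphi)\le F(\varphi_1)+F'(\varphi_1)\,\frac{\cos\varphi_1-\cos\varphi}{\sin\varphi_1}.$$
The sine is concave and nonnegative on $[0,\pi]$, so the last fraction is at least
$(\varphi-\varphi_1)/2$. With $v=(\varphi-\varphi_1)/s$, we conclude that
$F\le-cW(1+v)$.

The other terms in the exponent of $J_2$ are at most $2\sqrt W(\delta+v)+O(1)$, and
for large $W$ they are absorbed by decreasing $c$. Since $|dw|=s\,dv$, this bounds
$J_2$. The proof for $J_3$ is the same, with $-\delta$ in place of $\delta$ and
$\varphi$ decreasing to $0$. $\Cox$

\pfof{th:uniform}
We have $s\tau/(i\sqrt W)=\Lambda^{-1/2}$. So~\eqref{eq:I} and
Lemmas~\ref{lem:dominant} and~\ref{lem:negligible} give
$$I(z)=\tfrac12Ae^{i\theta}e^{(b-i\pi\rho)z}(1+O(\ee)).$$
Substituting in~\eqref{eq:cauchy} proves the estimate. The statement about the gap
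follows from Rouch\'e's theorem in the disk $\pi\rho|z|\le10$. $\Cox$

\medskip
Part $(i)$ of Theorem~\ref{th:criterion} follows at once, because
$|b|/\rho\le|\lambda|/\rho=\pi/s\le\pi\sqrt{2k/W}$.

\section{The converse}\label{sec:converse}

\subsection{Following the saddle through the derivatives}

Write $h_j=f^{(j+1)}/f^{(j)}$ for the logarithmic derivative of $f^{(j)}$. The next
result allows us to read off information about $f$ from information about $f^{(k)}$.

\begin{pr}\label{pr:local}
There is an absolute constant $C_0$ with the following property. Let $f\in\LP$ with
$f^{(k)}\not\equiv0$, let $z\in\HH$, and put $\eta=\Im z$. If
$\eta|\Im h_k(z)|>C_0$, then $(f,k,z)$ has a saddle $\omega$, and
$|h_k(z)-h(\omega)|\le C_0/\eta$.
\end{pr}

\pf Suppose first that $f$ is a polynomial. Its degree must exceed $k$.

\underline{Step 1: A chain of saddles.} For $0\le j\le k$ let
$$u_j(\zeta)=(\zeta-z)f^{(j+1)}(\zeta)-(k-j)f^{(j)}(\zeta).$$
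Then $u_j'=u_{j+1}$, and $u_k$ vanishes at $\omega_k:=z$. By the Gauss--Lucas theorem,
each $u_j$ has a zero $\omega_j\in\HH$. For $j<k$ this is a saddle for
$(f^{(j)},k-j,z)$, so Lemma~\ref{lem:factor} gives
$$u_j=f^{(j+1)}\,(\zeta-\omega_j)(\zeta-\overline{\omega_j})\,G_j,\qquad\Im G_j<0.$$
In particular, $\omega_j$ is the only zero of $u_j$ in $\HH$, and it is simple. Put
$y_j=\Im\omega_j$ and $\lambda_j=h_j(\omega_j)$.

\underline{Step 2: One link of the chain.} Fix $j<k$ and abbreviate
$$y=y_{j+1},\qquad\sigma=|\Im\lambda_{j+1}|,\qquad\Delta=\omega_j-\omega_{j+1}.$$
Assume that $\sigma y\ge12$. The logarithmic derivative of $u_j$ vanishes at
$\omega_{j+1}$. At that point the factors $\zeta-\overline{\omega_j}$ and $G_j$ each
contribute at most $1/y$ in modulus, the latter by Lemma~\ref{lem:pick}. Thus
$|1/\Delta-\lambda_{j+1}|\le2/y$. This implies
$$|\Delta|\le2/\sigma\le y/6,\qquad\Im\Delta\ge\sigma|\Delta|^2/2.$$

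Let $p=h_j(\omega_{j+1})$. The identity $h_{j+1}=h_j+h_j'/h_j$ and
Lemma~\ref{lem:pick} give $|p-\lambda_{j+1}|\le1/y$. Hence $|\Im p|\le2\sigma$ and
$|p-1/\Delta|\le3/y$, and so $|\Delta-1/p|\le6|\Delta|^2/y$. Expand
$\lambda_j=h_j(\omega_{j+1}+\Delta)$ by Taylor's theorem, and use the same identity and
lemma again:
$$\lambda_j-\lambda_{j+1}=h_j'(\omega_{j+1})\Big(\Delta-\frac1p\Big)
+O\Big(\frac{\sigma|\Delta|^2}{y^2}\Big)=O\Big(\frac{\Im\Delta}{y^2}\Big).$$
Since $y_j=y+\Im\Delta\in(y,2y]$, there is an absolute $C_1$ such that
\begin{equation}\label{eq:link}
|\lambda_j-\lambda_{j+1}|\le C_1\Big(\frac1{y_{j+1}}-\frac1{y_j}\Big).
\end{equation}

\underline{Step 3: Summation.} Take $C_0=\max(24,2C_1)$ and use downward induction
on~$j$. As long as~\eqref{eq:link} holds, the sum telescopes, giving $y_j\ge\eta$ and
$|\lambda_j-\lambda_k|\le C_1/\eta\le|\Im\lambda_k|/2$. So $y_j|\Im\lambda_j|\ge12$,
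and Step~2 applies again. At $j=0$ we have the conclusion.

For general $f$, apply this to real-rooted polynomials converging to $f$. Their
saddles satisfy $\Im\omega\ge\eta$ and $|\omega-z|=k/|\lambda_0|\le2k/|\Im\lambda_k|$.
They therefore stay in a compact subset of $\HH$, and any limit point is the required
saddle. $\Cox$

\subsection{Remainder of the proof of Theorem~\ref{th:criterion}}

Rescaling the variable does not change $W$, so we may take $\ell_n=1$. We drop the
index $n$ where possible, and put
$$\lambda=b-i\pi,\qquad K=k\pi^2/|\lambda|^2.$$
Suppose that $f^{(k)}$ has a cosine limit at $0$. Then
$h_k(z)-b+\pi\tan(\pi z-\theta_n)\to0$ locally uniformly in $\HH$. Fix a large $L$. For
all large $n$ we have $h_k=\lambda+O(1/L)$ on the disk $|z-iL|\le L/2$. By
Proposition~\ref{pr:local}, each $z$ in this disk has a saddle $\omega(z)$, and
\begin{equation}\label{eq:omega}
h(\omega(z))=\lambda+O(1/L),\qquad\omega(z)=z+\frac k\lambda+O(K/L).
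\end{equation}
By Lemma~\ref{lem:factor}, $\omega(z)$ is an analytic local inverse of $X$.

\medskip\noindent{\sc Proof of} $(ii)$:
Here $K\to\infty$, so we may assume that $K\ge L^2$. Let $\omega_*=\omega(iL)$ and
$y_*=\Im\omega_*$. Since $\Im(k/\lambda)=K/\pi$, we have $y_*\ge cK$. Cauchy's estimate
applied to~\eqref{eq:omega} gives $\omega'(iL)=1+O(K/L^2)$. Therefore
$$y_*|X'(\omega_*)|\ge cL^2.$$
By~\eqref{eq:compare}, $|X(\zeta)-iL|>L$ on the circle $|\zeta-\omega_*|=Cy_*/L$, for a
suitable $C$. By Rouch\'e's theorem, $X$ has a zero $\omega$ inside this circle.

Cauchy's estimate and~\eqref{eq:compare} give $|X''|\le C|X'(\omega_*)|/y_*$ for
$|\zeta-\omega_*|\le y_*/4$. So $X'(\omega)=X'(\omega_*)(1+O(1/L))$. Also
$|\Im h(\omega)|\ge1$, by~\eqref{eq:omega} and Lemma~\ref{lem:pick}. Thus $W_n\ge cL^2$
for all large $n$, and $L$ was arbitrary. $\Cox$

\medskip\noindent{\sc Proof of} $(iii)$:
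Here $k/b^2$ is bounded and $|b|\to\infty$; constants may now depend on the bound for
$k/b^2$. It is enough to prove each implication along a subsequence of any given
subsequence, so we assume that $k/b^2\to v$ and $\theta_n\to\theta$. Put
$$g_n(z)=e^{-bz}f(k/b+z),\qquad T_n(w)=(1+w/b)^ke^{-kw/b}.$$
With $D=d/dz$, we have the exact identity
\begin{equation}\label{eq:transport}
f^{(k)}(z)=b^ke^{bz-k}\,T_n(D)g_n(z).
\end{equation}

Let $H_n=g_n'/g_n$. If either of the two cosine limits in $(iii)$ holds, then
\begin{equation}\label{eq:bounded}
\limsup_n|H_n(iL)|\le C\qquad\text{for every large }L.
\end{equation}
For the limit of $f$ at $k/b$ this is clear. For the limit of $f^{(k)}$,
\eqref{eq:omega} shows that $H_n=-i\pi+O(1/L)$ at the point
$\omega(iL)-k/b=iL+O(1)$, and Lemma~\ref{lem:pick} applies.

Apply the inequality $|1+u|\le\exp(\Re u+|u|^2/2)$ to each linear factor of a
real-rooted polynomial, and pass to the limit. This gives, for $g_n\in\LP$,
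$$|g_n(iL+w)|\le|g_n(iL)|\exp\Big(|wH_n(iL)|+\frac{|w|^2|\Im H_n(iL)|}{2L}\Big).$$
Normalize $f$ so that $|g_n(iL_0)|=1$ for one large $L_0$. By~\eqref{eq:bounded}, a
subsequence of $g_n$ converges to some $g\not\equiv0$. Moreover, for each $\ee>0$ we
have $|g_n(z)|\le C_\ee e^{\ee|z|^2}$ for all large $n$. Cauchy's estimate then gives
$$|g_n^{(j)}(z)|\le C_\ee e^{2\ee|z|^2}(4e\ee j)^{j/2}\qquad(j\ge1).$$

On the other hand, $T_n(w)\to e^{-vw^2/2}$ and $|T_n(w)|\le e^{C|w|^2}$. So the $j^{th}$
Taylor coefficient of $T_n$ is at most $(C/j)^{j/2}$ in modulus. Taking $\ee$ small,
dominated convergence yields
$$T_n(D)g_n\to e^{-vD^2/2}g$$
locally uniformly. The same bounds justify rearranging the double series in
$e^{vD^2/2}e^{-vD^2/2}g=g$. The operators $e^{\pm vD^2/2}$ multiply
$\cos(\pi z-\theta)$ by positive constants. Therefore $e^{-vD^2/2}g\not\equiv0$, and it
is a multiple of $\cos(\pi z-\theta)$ if and only if $g$ is. By~\eqref{eq:transport},
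this proves both implications. $\Cox$

\section{Applications}\label{sec:apps}

In this section constants may depend on $f$.

\subsection{Zeros of linear density}

\noindent{\sc Proof of Theorem}~\ref{th:linear}$(i)$:
Integration by parts gives
$$S(r)=\frac{n_+(r)-n_-(r)}r+\int_0^r\frac{n_+(t)-n_-(t)}{t^2}\,dt.$$
So $n_\pm(r)\sim\kappa r$ implies that $S(r)=o(\log r)$, and that $S(ur)-S(r)\to0$
uniformly for $u\in[1/4,4]$. If the error in $n_\pm$ is $o(r/\sqrt{\log r})$, the same
formula gives $S(r)=o(\sqrt{\log r})$, and~\eqref{eq:linear} follows.

Now assume~\eqref{eq:linear}. Let $r=r_k$ be the infimum of the $t\ge1$ with
$t|a(t)-i\pi\kappa|\ge k$, and put $\lambda=a(r)-i\pi\kappa$. The jumps of $a$ tend to
zero, so $r|\lambda|\sim k$. In the notation of Lemma~\ref{lem:flat}, $|\zeta_0|\sim r$
and $Y\sim\pi\kappa r/|\lambda|$. For large $k$, every $\zeta$ in the disk
$|\zeta-\zeta_0|\le Y/2$ satisfies $r/3\le|\zeta|\le2r$.

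If $dN$ is replaced by $\kappa\,dt$, the right side of~\eqref{eq:h} equals $\lambda$.
Let $E(t)=o(|t|)$ be a distribution function of $dN-\kappa\,dt$. Integrating by parts,
$$|h(\zeta)-\lambda|\le o(1)+\int|E(t)|\,
\Big|\frac1{(\zeta-t)^2}-\frac{{\bf 1}_{|t|>r}}{t^2}\Big|\,dt.$$
The kernel is $O(r^{-2})$ for $|t|\le r/4$ and $O(r|t|^{-3})$ for $|t|\ge4r$, so these
ranges contribute $o(1)$. On the remaining range $E(t)=o(r/|\lambda|)$
by~\eqref{eq:linear}, while the kernel has integral $O(1/Y)=O(|\lambda|/r)$. Hence
$h=\lambda+o(1)$ uniformly on the disk.

Lemma~\ref{lem:flat} now gives $\rho\to\kappa$, $b=a(r_k)+o(1)$ and
$W\sim k\pi^2\kappa^2/|\lambda|^2$. Since $|\lambda|=o(\log k)$, we have $W\to\infty$.
Theorem~\ref{th:criterion}$(i)$ completes the proof. $\Cox$

\medskip
In the counterexample, a slight excess of positive zeros makes $a(r)$ large. The
zeros then move toward the origin so quickly that a long gap arrives there before it
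has closed.

\medskip\noindent{\sc Proof of Theorem}~\ref{th:linear}$(ii)$:
By scaling we may take $\kappa=1$. For $j\ge2$ let $r_j=\exp(4^j)$ and
$\ee_j=2/\sqrt{\log r_j}=2^{1-j}$. Put a double zero at each negative even integer. Put
a double zero at each $x>e$ for which
$$\int_e^x\Big(1+\frac1{\sqrt{\log t}}\Big)\,dt$$
is an even integer, except for those $x$ in the intervals $|x-r_j|\le\ee_jr_j$. Define
$f$ by~\eqref{eq:LP} with $m=\beta=\gamma=0$. Then $f$ has order one, and
$n_\pm(r)=r+O(r/\sqrt{\log r})$. Because $\sum\ee_j<\infty$, we have
$a(r)=S(r)=2\sqrt{\log r}+O(1)$.

Let $r=r_j$ and $\ee=\ee_j$ with $j$ large, and let $t$ be real with $|t-r|\le\ee r/2$.
Every unit interval contains $O(1)$ zeros, and no zero is within $\ee r/2$ of $t$.
So~\eqref{eq:h} gives
$$h(t)=a(r)+O(\log(1/\ee))=(2+o(1))\sqrt{\log r}.$$
The distances $d_1,d_2$ from $t$ to the two ends of the deleted interval satisfy
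$1/d_1+1/d_2\le8/(3\ee r)$. Outside that interval, the zeros in $[r/2,2r]$ have density
$1+o(1)$. The other zeros contribute $O(1/r)$ to $h'(t)$. Hence
$$t|h'(t)|=t\sum_x\frac1{(t-x)^2}\le\frac{8+o(1)}{3\ee}\le\frac32\sqrt{\log r}.$$
Therefore $(th(t))'\ge(\frac12-o(1))\sqrt{\log r}$ on an interval of length $\ee r$. At
some $t$ in this interval, $th(t)$ equals an integer $k$, and $k\to\infty$ with $j$.
For this $k$ we have $X(t)=0$ and $X'(t)=(th(t))'/h(t)>0$.

Suppose that $(f,k,0)$ had a saddle $\omega$. Since $k/h$ is real and analytic near $t$,
the point $t$ lies outside the support of the measure $\mu$ in~\eqref{eq:G}.
Then~\eqref{eq:factor} and~\eqref{eq:G}, with $\eta=0$, give
$X'(t)=|t-\omega|^2G'(t)<0$. This is a contradiction. So $W(f,k,0)=0$ for infinitely
many $k$.

Along these $k$, Theorem~\ref{th:criterion}$(ii)$ rules out a cosine limit with
$b\ell=o(\sqrt k)$ on any subsequence. Theorem~\ref{th:criterion}$(iii)$ rules out the
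remaining case, because a cosine limit for $f$ itself would force $f$ to have a simple
zero. $\Cox$

\subsection{Regularly varying zeros and even functions}

\noindent{\sc Proof of Theorem}~\ref{th:regular}:
Karamata's theorem~\cite[Section~1.6]{BGT} gives $\sum_{|x|>r}x^{-2}=O(R(r)/r^2)$.
So~\eqref{eq:h} yields $h(ir)=a(r)+O(R(r)/r)$. The same theorem shows that
$\sum|x|^{-1}$ is $O(R(r)/r)$ when taken over $0<|x|\le r$ if $\alpha>1$, and over
$|x|>r$ if $\alpha<1$. Also $\beta=-S(\infty)$ when $f$ has order less than one, and
$a(r)=0$ when $f$ is even. This proves that the hypothesis on $a(r)$ is automatic in the
stated cases.

Choose $r_k$ with $R(r_k)\sim k$, and let $H_k(\zeta)=r_kh(r_k\zeta)/k$. These functions
are bounded at $\zeta=i$, so they form a normal family. Any subsequential limit $H$
satisfies
\begin{equation}\label{eq:H}
|H(iu)|\le Cu^{\alpha-1}\qquad\text{for all }u>0.
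\end{equation}
The measure $\nu$ in the Nevanlinna representation of $-H$ is the vague limit of
$N(r_k\,\cdot)/k$. It has density $\alpha p_\pm|t|^{\alpha-1}$ on the two half-lines.
By~\eqref{eq:H} the representation has no linear term. Thus
$H'(\zeta)=-\int(\zeta-t)^{-2}\,d\nu(t)$ is homogeneous of degree $\alpha-2$.
Integrating, and using~\eqref{eq:H} at both $0$ and $\infty$, we find that
$H(\zeta)=B\zeta^{\alpha-1}$ for a constant $B$.

Stieltjes inversion gives $\Im H(\pm1)=-\pi\alpha p_\pm<0$. So $\arg H\in(-\pi,0)$ on
the closed upper unit semicircle, and $\arg\zeta+\arg H(\zeta)$ changes sign along it.
Hence $\zeta H(\zeta)=B\zeta^\alpha$ equals $1$ at some $\zeta_0\in\HH$. By Hurwitz's
theorem, along the subsequence there are saddles with $\omega/r_k\to\zeta_0$. At a
saddle for $x=0$ we have
\begin{equation}\label{eq:W}
W=\sin^2(\arg\omega)\,\big|\omega\,(\zeta h)'(\omega)\big|.
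\end{equation}
It follows that $W/k\to\alpha\sin^2(\arg\zeta_0)>0$. Every subsequence has such a further
subsequence, so $\liminf W/k>0$. Now apply Theorem~\ref{th:criterion}$(i)$. $\Cox$

\pfof{th:even}
The function
$$M(r):=ir\,h(ir)=m+2\gamma r^2+\sum_{x\ne0}\frac{r^2}{r^2+x^2}$$
increases from $m$ to infinity. For $k>m$ the saddle is therefore $ir_k$, where
$M(r_k)=k$. By~\eqref{eq:W}, $W=V(r_k)$, where
$$V(r)=rM'(r)=4\gamma r^2+2\sum_x\frac{r^2x^2}{(r^2+x^2)^2}.$$
(This is the variance that appears in Hayman's method~\cite{Hayman}.) Termwise
differentiation gives $|rV'|\le2V$, that is, $|dV/dM|\le2$. So $W\to\infty$ as
$k\to\infty$ if and only if $V(r)\to\infty$ as $r\to\infty$. Sufficiency now follows from
Theorem~\ref{th:criterion}$(i)$.

Conversely, suppose that $f$ is cosine universal. The logarithmic derivative of
$f^{(k)}(\ell_kz)$ is odd, and at $z=\pm i$ it equals $b_k\ell_k+O(1)$. Thus $b_k\ell_k$
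is bounded, and Theorem~\ref{th:criterion}$(ii)$ gives $W\to\infty$. $\Cox$

\subsection{Poisson zeros}

\noindent{\sc Proof of Theorem}~\ref{th:poisson}:
For $\zeta\in\HH$, the quantity $h(\zeta)+i\pi$ is the compensated Poisson integral of
$(\zeta-u)^{-1}$. Hence $\E|h(\zeta)+i\pi|^2=\pi/\Im\zeta$, as in~\cite{PS}. Let
$Y=k/\pi$. By subharmonicity, the supremum of $|h+i\pi|^2$ on the disk
$|\zeta-iY|\le Y/2$ is at most an absolute constant times its average on the disk
$|\zeta-iY|\le3Y/4$. The supremum therefore has expectation $O(1/k)$.

So Lemma~\ref{lem:flat} applies with $\lambda=-i\pi$ and $\ee=O(k^{-1/2})$ in
probability. It gives $W\sim k$ and $h(\omega)=h(iY)+O(1/k)$ in probability. Let
$P_Y(u)=Y/(\pi(u^2+Y^2))$ be the Poisson kernel, so that $-\Im h(iY)/\pi=\int P_Y\,dN$.
By Theorem~\ref{th:uniform} and stationarity, for each fixed $t$,
$$L_k(Yt)=1-\int P_Y(u-Yt)\,(dN(u)-du)+O(1/k)\qquad\text{in probability}.$$

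Let $\phi$ be a fixed real linear combination of the functions $\sqrt k\,P_Y(u-Yt)$. Then
$\sup|\phi|=O(k^{-1/2})$ and $\int\phi^2$ is bounded. So
$$\log\E\exp\Big(i\int\phi\,(dN-du)\Big)=\int(e^{i\phi}-1-i\phi)\,du
=-\frac12\int\phi^2\,du+o(1).$$
The limit is thus Gaussian, with covariance
$$k\int P_Y(u-Yt)P_Y(u-Yt')\,du=k\,P_{2Y}(Y(t-t'))=\frac2{4+(t-t')^2}.$$
$\Cox$

\begin{thebibliography}{COR24}

\bibitem[AW15]{AW} M.~Aizenman and S.~Warzel. On the ubiquity of the Cauchy
distribution in spectral problems. \emph{Probab. Theory Related Fields} 163 (2015),
61--87.

\bibitem[BB04]{BB} S.~T. Belinschi and H.~Bercovici. Atoms and regularity for measures
in a partially defined free convolution semigroup. \emph{Math. Z.} 248 (2004), 665--674.

\bibitem[Ber05]{Berry} M.~V. Berry. Universal oscillations of high derivatives.
\emph{Proc. R. Soc. A} 461 (2005), 1735--1751.

\bibitem[BGT87]{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \emph{Regular
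Variation}. Cambridge University Press, 1987.

\bibitem[CJ26]{CJ} A.~Campbell and J.~Jalowy. P\'olya--Schur problems and free
probability. arXiv:2605.31356.

\bibitem[COR24]{COR} A.~Campbell, S.~O'Rourke and D.~Renfrew. Universality for roots of
derivatives of entire functions via finite free probability. arXiv:2410.06403.

\bibitem[Cot55]{Cotlar} M.~Cotlar. A unified theory of Hilbert transforms and ergodic
theorems. \emph{Rev. Mat. Cuyana} 1 (1955), 105--167.

\bibitem[FR05]{FR} D.~W. Farmer and R.~C. Rhoades. Differentiation evens out zero
spacings. \emph{Trans. Amer. Math. Soc.} 357 (2005), 3789--3811.

\bibitem[GH19]{GH} J.~Gunns and C.~Hughes. The effect of repeated differentiation on
$L$-functions. \emph{J. Number Theory} 194 (2019), 30--43.

\bibitem[GK20]{GK} V.~Gorin and V.~Kleptsyn. Universal objects of the infinite beta
random matrix theory. arXiv:2009.02006.

\bibitem[Hay56]{Hayman} W.~K. Hayman. A generalisation of Stirling's formula.
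\emph{J. Reine Angew. Math.} 196 (1956), 67--95.

\bibitem[HK20]{HK} J.~Hoskins and Z.~Kabluchko. Dynamics of zeroes under repeated
differentiation. arXiv:2010.14320.

\bibitem[Ki06]{Ki} H.~Ki. The Riemann $\Xi$-function under repeated differentiation.
\emph{J. Number Theory} 120 (2006), 120--131.

\bibitem[Lev80]{Levin} B.~Ya. Levin. \emph{Distribution of Zeros of Entire Functions},
revised edition. American Mathematical Society, 1980.

\bibitem[Pet83]{Petersen} K.~Petersen. Another proof of the existence of the ergodic
Hilbert transform. \emph{Proc. Amer. Math. Soc.} 88 (1983), 39--43.

\bibitem[PS17]{PS} R.~Pemantle and S.~Subramanian. Zeros of a random analytic function
approach perfect spacing under repeated differentiation. \emph{Trans. Amer. Math. Soc.}
369 (2017), 8743--8764. arXiv:1409.7956.

\bibitem[She87]{Shen} L.-C. Shen. Zeros of successive derivates of a class of real
entire functions of exponential type. \emph{Proc. Amer. Math. Soc.} 100 (1987),
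627--634.

\bibitem[Ste20]{Stein} S.~Steinerberger. Free convolution powers via roots of
polynomials. arXiv:2009.03869.

\bibitem[vSW19]{vSW} P.~von Soosten and S.~Warzel. Random characteristics for Wigner
matrices. \emph{Electron. Commun. Probab.} 24 (2019).

\end{thebibliography}
\end{document}
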